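# ON THE ACCURACY OF LINEAR LORENTZ INVARIANT GRAVITATION FIELD THEORY

Claude

*Autonomous unpublished manuscript*

Summary- A Lorentz invariant theory of gravitation with a quadratic field Lagrangian is constructed. For any two masses it gives Einstein's equations of motion through the third post-Newtonian order, including radiation damping. No theory of this kind reproduces the fourth order.

# Introduction

Einstein's theory can be written as a field theory in flat space-time, but the field then interacts with itself [1]. It is an old question how much of the theory survives if the field interacts only with particles, as in electrodynamics. We call such theories *linear*.

Ljolje [2] couples a symmetric tensor field to particles and adjusts a constant $f$ to the perihelion shift of a light particle. This adjustment needs a correction. The Lagrangian $v^2/2+av^4+U(1+fv^2)+kU^2$, with $U=M/r$ and angular momentum $\ell$, gives the shift $\pi(8a+4f+2k)M^2/\ell^2$. Equation (3.12) of [2] omits the term $a=1/8$. When it is restored, the value $f=3/2$ chosen there gives $7/6$ of Einstein's shift.

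More accurate theories are known. Those of Whitehead (see [3]) and of Deser and Laurent [4] pass the classical one-body tests. That of Lightman and Lee [5] can agree with Einstein's at the first post-Newtonian (1PN) order, but its binaries radiate negative energy [6]. The closest result is the action-at-a-distance model of Louis-Martinez [7], which gives the Schwarzschild metric and the 1PN motion of $N$ bodies. He writes: "*Agreement with General Relativity for the N body problem at orders beyond 1.5PN has not been established.*" We know of no earlier linear theory that reaches 2PN for comparable masses.

In this article we construct a linear theory with the following properties.

- **(a)** One particle produces exactly the Schwarzschild metric.
- **(b)** Any number of particles obey the Einstein-Infeld-Hoffmann equations at 1PN.
- **(c)** For any number of particles, the first dissipative force is Einstein's quadrupole damping, at 2.5PN.
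- **(d)** For any two masses, the relative motion is that of general relativity through 3PN.

We also establish two limits.

- **(e)** No linear theory reproduces the conservative two-body motion at 4PN.
- **(f)** If every field obeys the plain wave equation, as in [2] and [5], no nonlinear metric coupling can give both the correct light deflection and the correct damping.

As usual, post-Newtonian expansions are formal series, and agreement is meant up to a near-identity change of the particle variables.

Three ideas are borrowed. Kernels of the type $\partial\partial\,\Box^{-2}$ occur in [4]. The 1PN nonlinearity is placed on the world lines as in [8]. The two-body comparison uses the mass dependence of scattering found in [9,10].

Chapters 1 and 2 define the theory. Chapters 3, 4 and 5 prove (a)-(d), and chapter 6 proves (e) and (f). Conclusions are in chapter 7.

## 1. Free G-field

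We put $G=c=1$, use the signature $(-+++)$, and write $\Box=\nabla^2-\partial_t^2$. A linear theory has finitely many dimensionless tensor fields $\chi_A$ and

$$L_{free}=\tfrac12\chi_A D^{AB}(\partial)\chi_B. \tag{1.1}$$

The operator $D$ is homogeneous of second order, has constant coefficients, and is Lorentz invariant, reflections included. Its determinant is not identically zero, so any gauge freedom has been fixed.

Let $s=\partial_t$ act on the source, and let $r$ be the distance from the source. The two basic retarded kernels are

$$\mathcal G=\frac{e^{-sr}}{r},\qquad \mathcal X=-\frac{e^{-sr}}{s},\qquad \Box\mathcal G=-4\pi\delta,\qquad \Box\mathcal X=2\mathcal G. \tag{1.2}$$

Their parts even in $s$ are called *symmetric*, and their odd parts *radiative*. Thus $\mathcal G_{sym}=1/r+rs^2/2+\dots$, $\mathcal X_{sym}=r+\dots$, and

$$\mathcal G_{rad}=-s-\tfrac16r^2s^3-\tfrac1{120}r^4s^5-\dots,\qquad \mathcal X_{rad}=-s^{-1}-\tfrac12r^2s-\dots \tag{1.3}$$

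In any linear theory, Lorentz invariance makes $\det D$ a multiple of a power of $\Box$. Hence $D^{-1}$ is a differential operator applied to some $\Box^{-n}$. The kernel of $\Box^{-n}$ is proportional to $(s^{-1}\partial_s)^{n-1}\mathcal G$. Every Green function therefore has an expansion

$$\sum_{k\ge0}K_k(\vec x)\,s^k, \tag{1.4}$$

where $K_k$ is a polynomial in $\vec x$ and $1/r$, homogeneous of degree $k-1$.

Our theory has four scalars $\phi,\tilde\phi,\psi,\tilde\psi$ and five symmetric tensors $\Phi,W,\tilde W,Z,\tilde Z$. Its free Lagrangian is

$$\begin{aligned}4\pi L_{free}={}&\Phi^{\mu\nu}\Box\Phi_{\mu\nu}-\tfrac12\,\mathrm{tr}\Phi\,\Box\,\mathrm{tr}\Phi\\
&+\tilde\phi\,\Box\phi+\tilde W^{\mu\nu}(\Box W_{\mu\nu}-2\partial_\mu\partial_\nu\phi)\\
&+\tilde\psi\,\Box\psi+\tilde Z^{\mu\nu}(\Box Z_{\mu\nu}-2\partial_\mu\partial_\nu\psi).\end{aligned} \tag{1.5}$$

The field equations form a triangular system of wave equations, so $\det D\neq0$.

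## 2. Interaction of the G-field with particles

In a linear theory the particle action is

$$S_m=\sum_a m_a\int F(\chi(z_a),u_a)\,d\tau_a. \tag{2.1}$$

Here $\tau_a$ and $u_a$ are the flat proper time and four-velocity. The function $F$ is an analytic Lorentz scalar with $F(0,u)=-1$.

For our theory we take $F=-\sqrt{-g(u,u)}$, where $g(u,u)=g_{\mu\nu}u^\mu u^\nu$. Particles then follow geodesics of $g$. With matrix products formed by means of $\eta$, we define

$$\begin{aligned}
g&=\eta+h+\tfrac12h^2+\alpha(\phi)\,(\eta\,\mathrm{tr}\,\Phi^2-\Phi^2)+\beta(\phi)\,\Phi^2+2C+2B-2(\tilde\phi+\phi\tilde\psi)\eta,\\
h&=4\Phi-2\eta\,\mathrm{tr}\Phi,\\
C&=\Phi W+W\Phi-\eta\,\mathrm{tr}(\Phi W)-W\,\mathrm{tr}\Phi-W^2,\\
B&=-\kappa_1\phi(\psi\eta+Z)+\kappa_2\psi(\Phi-\eta\,\mathrm{tr}\Phi)-\kappa_3\psi\phi^2\eta,\\
\alpha&=-\tfrac12+\tfrac12\phi+\tfrac1{16}\phi^2,\qquad \beta=-\frac{2\phi(3+\phi)}{(2+\phi)^2}.
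\end{aligned} \tag{2.2}$$

The term $C$ will supply the gravitational stresses needed for correct damping. The numbers $\kappa_1,\kappa_2,\kappa_3$ are fixed in chapter 5.

### 2.1. Lagrange's field equations

The source conjugate to $\chi_A$ is $\delta S_m/\delta\chi_A$. Write the source conjugate to $\Phi$ as $2T-\eta\,\mathrm{tr}\,T$, which defines $T^{\mu\nu}$. Let $j,\tilde j,j^{\mu\nu}$ be the sources conjugate to $\phi,\tilde\phi,W$. Then (1.5) gives

$$\Phi=\mathcal GT,\quad \phi=\mathcal G\tilde j,\quad W_{\mu\nu}=\partial_\mu\partial_\nu\mathcal X\tilde j,\quad \tilde\phi=\mathcal Gj+\partial_\mu\partial_\nu\mathcal Xj^{\mu\nu}. \tag{2.3}$$

The same formulas hold for $\psi,Z,\tilde\psi$ with their own sources. The fields $\tilde W,\tilde Z$ do not act on particles.

The field that acts on a particle, and enters its source, is the symmetric field of the other particles plus the radiative field of all particles. The singular self-field is thus omitted, as in [2]. The finite damping field is kept, as in Dirac's electron theory [11].

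### 2.2. Lagrange's particle equations

Without the radiative field we have the *conservative* equations. They follow from the Poincaré invariant Fokker action obtained by eliminating the fields. This action is a sum over trees. Each vertex lies on a world line and carries one factor of mass. Each edge is a symmetric kernel joining different particles.

The action is stationary with respect to the fields. A small change $\delta F$ therefore changes it by

$$\delta S=\sum_am_a\int\delta F\,d\tau_a, \tag{2.4}$$

evaluated with the unperturbed fields.

Let $v\sim rs\sim\epsilon$ and $m/r\sim\epsilon^2$. A term of order $\epsilon^{2n+2}$ in the Lagrangian per unit mass is of order $n$PN. By (2.2) and (2.3), the conservative fields have these orders:

| Order | Fields |
|---|---|
| $\epsilon^2$ | $\Phi^{00},\ \phi,\ W_{ij}$ |
| $\epsilon^3$ | $\Phi^{0i},\ W_{0i}$ |
| $\epsilon^4$ | $\Phi^{ij},\ W_{00},\ \psi,\ \tilde\psi,\ Z_{ij}$ |
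| $\epsilon^5$ | $Z_{0i}$ |
| $\epsilon^6$ | $Z_{00},\ \tilde\phi$ |

The same orders hold in the rest frame of a particle, which we denote by a bar. In that frame

$$\begin{aligned}
C(u,u)&=\bar\Phi^{ij}\bar W_{ij}-\bar\Phi^{kk}\bar W_{00}+\bar W_{00}^2-\bar W_{0i}\bar W_{0i},\\
B(u,u)&=\kappa_1\phi(\psi-\bar Z_{00})+\kappa_2\psi\bar\Phi^{kk}+\kappa_3\psi\phi^2,\\
(\eta\,\mathrm{tr}\,\Phi^2-\Phi^2)(u,u)&=\bar\Phi^{0i}\bar\Phi^{0i}-\bar\Phi^{ij}\bar\Phi^{ij}.
\end{aligned} \tag{2.5}$$

Put $V=\Phi^{00}+\Phi^{kk}$, so that $h(u,u)=2\bar V$. Expansion of the square root gives

$$F=-1+\bar V-\tfrac12\bar V^2+\tilde\phi+\bar\Phi^{ij}\bar W_{ij}+\phi\tilde\psi+\kappa_1\phi(\psi-\bar Z_{00})+R. \tag{2.6}$$

By (2.5) and $\beta(0)=0$, the remainder $R$ is $O(\epsilon^6)$. Its first derivative with respect to any field is $O(\epsilon^3)$, except that $\partial R/\partial\tilde\phi=O(\epsilon^2)$. To the accuracy needed below,

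$$\bar V\frac{d\tau}{dt}=V\left(1+\tfrac32v^2\right)-4\Phi^{0i}v^i+2(\Phi^{ij}-\delta^{ij}\Phi^{kk})v^iv^j. \tag{2.7}$$

## 3. One particle, and N particles at 1PN

No field acts on a single particle at rest, so only the linear part of $F$ supplies sources. With $U=m/r$ and $\vec n=\vec x/r$, the nonzero fields are

$$\Phi^{00}=\phi=U,\qquad W_{ij}=U(\delta_{ij}-n_in_j).$$

Here $\Phi W=0$, $W^2=UW$ and $\mathrm{tr}\Phi=-U$. Hence $C=B=0$, and (2.2) gives $g_{0i}=0$ and

$$\begin{aligned}g_{00}&=-(1-2U+2U^2+\beta U^2)=-\Big(\frac{2-U}{2+U}\Big)^2,\\ g_{ij}&=(1+2U+2U^2+\alpha U^2)\delta_{ij}=\Big(1+\frac U2\Big)^4\delta_{ij}.\end{aligned}$$

This is the Schwarzschild metric in isotropic coordinates, which proves (a).

Now take $N$ particles, and put $U_a=\sum_{b\ne a}m_b/r_{ab}$. Trees with one edge contain only the exchange of $\Phi$, because $\phi$ and $W$ have no linear coupling. We evaluate them with (2.7) and $\mathcal G_{sym}=1/r+rs^2/2$, integrating the $s^2$ term once by parts. At order $\epsilon^4$ the only other contribution in (2.6) is $-U_a^2/2$. Thus

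$$\begin{aligned}L={}&\sum_am_a\left(-1+\tfrac12v_a^2+\tfrac18v_a^4-\tfrac12U_a^2\right)\\
&+\sum_{a<b}\frac{m_am_b}{r_{ab}}\Big[1+\tfrac32(v_a^2+v_b^2)-\tfrac72\vec v_a\!\cdot\!\vec v_b-\tfrac12(\vec n_{ab}\!\cdot\!\vec v_a)(\vec n_{ab}\!\cdot\!\vec v_b)\Big].\end{aligned} \tag{3.1}$$

This is the Einstein-Infeld-Hoffmann Lagrangian, which proves (b).

## 4. Radiation damping

Denote the radiative fields by a prime. They act as external fields: they are held fixed in the variation and evaluated on the motion afterwards. By (2.4) they add

$$L_{rr}=\sum_am_a\frac{d\tau_a}{dt}\frac{\partial F}{\partial\chi_A}\chi'_A.$$

By time reversal, $L_{rr}$ contains only odd powers of $\epsilon$. We need it through $\epsilon^7$. All radiative fields turn out to be $O(\epsilon^5)$, so effects of second order in them begin at 4PN.

### 4.1. The auxiliary fields

We use (1.3) and the estimate $ms=O(\epsilon^3)$. At leading order,

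$$\partial_t^2\mathcal X_{rad}=-s,\qquad \partial_t\partial_i\mathcal X_{rad}=-s^2x^i,\qquad \partial_i\partial_j\mathcal X_{rad}=-s\delta_{ij}. \tag{4.1}$$

*The fields $\phi',W'$.* Their source is the mass density up to relative order $\epsilon^2$. Conservation of mass and Newtonian momentum removes the terms of orders $\epsilon^3$ and $\epsilon^4$, so they are $O(\epsilon^5)$. They multiply derivatives of $F$ that are $O(\epsilon^3)$, and do not contribute.

*The fields $\psi',Z',\tilde\psi'$.* Put $\Lambda=\sum m_a\phi(z_a)$. Both $\psi'$ and $\bar Z'_{00}$ equal $-\dot\Lambda+O(\epsilon^7)$. Likewise, the two terms of (2.3) give

$$\tilde\psi'=-\kappa_1\dot\Lambda+\kappa_1\dot\Lambda+O(\epsilon^7).$$

The leading terms thus cancel in (2.6), and these fields do not contribute either.

*The field $\tilde\phi'$.* Its sources $j,j^{00},j^{ik}$ are $O(m\epsilon^4)$, and $j^{0i}=O(m\epsilon^3)$. By (4.1), $\tilde\phi'$ is $O(\epsilon^7)$ and is affine in $\vec x$ at that order. The coefficient of $\vec x$ is a second time derivative.

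### 4.2. The field Φ

Put $\rho=T^{00}+T^{kk}$. The coupling to $\Phi'$ is

$$\int\left[\rho V'-4T^{0i}\Phi'^{0i}+2(T^{ij}-\delta^{ij}T^{kk})\Phi'^{ij}\right]d^3x. \tag{4.2}$$

We compare this with the variation of (2.6), using (2.7) and $W_{ij}(z_a)=\sum_{b\neq a}m_b(\delta_{ij}-n_{ab}^in_{ab}^j)/r_{ab}$. With $\delta_a=\delta(\vec x-\vec z_a)$, we obtain

$$\begin{gathered}\rho=\sum_a m_a\left(1+\tfrac32v_a^2-U_a\right)\delta_a,\qquad T^{0i}=\sum_a m_av_a^i\delta_a,\\ T^{ij}=\sum_am_a\Big(v_a^iv_a^j-\frac12\sum_{b\ne a}\frac{m_bn^i_{ab}n^j_{ab}}{r_{ab}}\Big)\delta_a.\end{gathered} \tag{4.3}$$

The second term of $T^{ij}$ comes from $C$.

Let $I_{ij}=\sum m_az_a^iz_a^j$ and $I=I_{kk}$, and let $E_N$ be the Newtonian energy. Up to multiples of Newton's equations, (4.3) satisfies the virial identities

$$\int T^{ij}d^3x=\tfrac12\ddot I_{ij},\qquad \int\rho\,d^3x=\sum m_a+E_N+\tfrac12\ddot I. \tag{4.4}$$

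We insert these in $\Phi'=\mathcal G_{rad}T$ and use conservation of energy, momentum and angular momentum. This gives

$$\begin{aligned}V'&=-\tfrac23I^{(3)}-\tfrac1{10}I^{(5)}|\vec x|^2-\tfrac1{30}I^{(5)}_{ij}x^ix^j+\dots,\\ \Phi'^{0i}&=\tfrac16I^{(4)}_{ij}x^j+\dots,\qquad \Phi'^{ij}=-\tfrac12I^{(3)}_{ij}.\end{aligned} \tag{4.5}$$

Superscripts in parentheses count time derivatives. The dots stand for an $O(\epsilon^7)$ term affine in $\vec x$ in $V'$, and an $O(\epsilon^6)$ term independent of $\vec x$ in $\Phi'^{0i}$.

These omitted terms and $\tilde\phi'$ give all particles one common acceleration. Its two parts of nominally lower order are multiples of

$$\frac{d^3}{dt^3}\int\rho\,\vec x\,d^3x,\qquad \frac{d^2}{dt^2}\int T^{0i}d^3x.$$

They are in fact of order 2.5PN, because $\sum m_a\vec v_a$ differs from the conserved momentum by a local 1PN term. The whole acceleration is the second time derivative of a local 2.5PN function. A common shift of the positions removes it.

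Mark by a hat the quantities that are varied. Then (4.2) and (4.5) give

$$L_{rr}=-\tfrac23I^{(3)}\!\!\int\!\hat\rho-\tfrac1{10}I^{(5)}\hat I-\tfrac1{30}I^{(5)}_{ij}\hat I_{ij}-\tfrac13I^{(4)}_{ij}\frac{d\hat I_{ij}}{dt}-\big(I^{(3)}_{ij}-\delta_{ij}I^{(3)}\big)\!\int\!\hat T^{ij}.$$

Multiples of Newton's equations in $L_{rr}$ are removed by 2.5PN shifts of the positions. We may therefore use (4.4) for the hatted quantities. We may also drop $I^{(3)}\hat E_N$, which equals $-\ddot I\,d\hat E_N/dt$ up to a total derivative. Integration by parts leaves

$$L_{rr}=\left(-\tfrac1{30}+\tfrac13-\tfrac12\right)I^{(5)}_{ij}\hat I_{ij}+\left(-\tfrac13-\tfrac1{10}+\tfrac12\right)I^{(5)}\hat I=-\tfrac15I^{(5)}_{\langle ij\rangle}\hat I_{ij},$$

where $\langle ij\rangle$ denotes the trace-free part. The damping acceleration is

$$a_a^i=-\tfrac25I^{(5)}_{\langle ij\rangle}z_a^j. \tag{4.6}$$

This is the Burke-Thorne force, which is the 2.5PN term of general relativity up to a change of coordinates [12,13]. This proves (c), for all values of the $\kappa_i$.

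## 5. Two particles

Put $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\nu=\mu/M$. We first compare the conservative motions.

### 5.1. Normal form

By (1.4), every term of the Fokker Lagrangian is a polynomial in $\vec n$, $r^{\pm1}$, the velocities and their derivatives. Contact transformations remove the derivatives order by order [14]. In the centre-of-mass frame we obtain a Hamiltonian that is polynomial in $p^2$, $p_r^2$ and $1/r$ at each order. The 3PN Hamiltonian of general relativity has the same form [15].

Under free motion,

$$\mu\frac{d}{dt}\left(r^{1-q}p^{2j}p_r^{2i+1}\right)=r^{-q}p^{2j}\left[(2i+1)p^2p_r^{2i}-(q+2i)p_r^{2i+2}\right].$$

The Newtonian force adds only terms with one more power of $1/r$. Since $q+2i\neq0$ for $q\ge1$, canonical transformations with these generators remove $p_r$. One proceeds by increasing PN order, then by increasing $q$ and decreasing $i$.

In both theories the energy relation thus becomes

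$$p^2=P^2+\sum_{q\ge1}\frac{f_q(w)}{r^q},\qquad P=\frac{m_1m_2w}{E}. \tag{5.1}$$

Here $E$ is the total energy and

$$w^2=\Big(\frac{E^2-m_1^2-m_2^2}{2m_1m_2}\Big)^2-1.$$

For scattering, $w^2=(u_1\cdot u_2)^2-1$ in the incoming state.

The term $w^{2j}$ of $f_q$ is of order $(q-1+j)$PN. It suffices to match the terms with $q+j\le4$. The two Hamiltonians then coincide through 3PN, for bound as well as unbound orbits.

### 5.2. Dependence on the masses

Consider scattering through the angle $\theta$ with angular momentum $J$ and impact parameter $b=J/P$. Damour [9, Sec. II] showed that the momentum transfer in general relativity has the form

$$Q=2P\sin\frac\theta2=\sum_{k,l\ge1}\frac{m_1^km_2^l}{b^{k+l-1}}\,Q_{kl}(w),\qquad Q_{kl}=Q_{lk}, \tag{5.2}$$

where the $Q_{kl}$ do not depend on the masses.

His argument applies to our Fokker action as well. The equations of motion are polynomial in the masses at each order in $G$, and so is their iterative solution about straight lines. Poincaré invariance and dimensional analysis leave only the variables $w$ and $m_a/b$. The transfers of the two particles are opposite, and the equations are symmetric under their exchange. This gives the common factor $m_1m_2$ and the symmetry of $Q_{kl}$.

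The functions $Q_{k1}$ describe a test particle in the field of one mass. By (a), they and the $Q_{1k}$ are the same in both theories. Through order $b^{-4}$, only $Q_{22}$ and $Q_{32}=Q_{23}$ can differ.

Let $\Delta$ denote our value minus Einstein's. Suppose that $f_1,\dots,f_{q-1}$ agree. The first difference in $Q$ is then the impulse of the term $\Delta f_q/r^q$ along a straight line:

$$\Delta Q=\frac{c_q\,\Delta f_q}{P\,b^q}+O(b^{-q-1}),\qquad c_q=\frac q2\int_{-\infty}^{\infty}\frac{dy}{(1+y^2)^{q/2+1}}>0. \tag{5.3}$$

Comparing (5.2) and (5.3) for $q=1,2,3$, we find through 3PN

$$\Delta f_1=\Delta f_2=0,\qquad \Delta f_3=\frac{Pm_1^2m_2^2\,\Delta Q_{22}}{c_3}=\frac{(m_1m_2)^3}{E}\,(d_1+d_2w^2). \tag{5.4}$$

If $d_1=d_2=0$, the next step gives, at 3PN,

$$\Delta f_4=\frac{Pm_1^2m_2^2M\,\Delta Q_{32}}{c_4}=(m_1m_2)^3d_3. \tag{5.5}$$

The numbers $d_1,d_2,d_3$ do not depend on the masses. They are the entire conservative difference between the two theories through 3PN.

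### 5.3. Conditions on the constants

At the position of particle 1, to leading order,

$$\phi=\frac{m_2}{r},\qquad \psi=\frac{m_1m_2}{r^2},\qquad \bar\Phi^{kk}=\frac{m_2v^2}{r}-\frac{m_1m_2}{2r^2},$$

where $\vec v=\vec v_1-\vec v_2$. The last expression follows from (4.3). By (2.4) and (2.5), the leading contributions of the three constants to the Lagrangian are

$$2\kappa_1\frac{m_1^2m_2^2}{r^3},\qquad \kappa_2m_1^2m_2^2\Big(\frac{2v^2}{r^3}-\frac{M}{2r^4}\Big),\qquad \kappa_3\frac{m_1^2m_2^2M}{r^4}. \tag{5.6}$$

The first is of order 2PN and the other two are of order 3PN.

At its leading order, a term $\delta L$ adds $2\mu\,\delta L$ to the right side of (5.1), with $v^2=w^2+2M/r$. Therefore

$$d_1=4\kappa_1+e_1,\qquad d_2=4\kappa_2+e_2(\kappa_1),\qquad d_3=2\kappa_3+e_3(\kappa_1,\kappa_2), \tag{5.7}$$

where the $e_i$ are independent of the masses and depend only on the constants shown. This system is triangular. There is exactly one choice of $\kappa_1,\kappa_2,\kappa_3$ for which $d_1=d_2=d_3=0$, and we adopt it.

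The conservative motions now agree through 3PN, and by chapter 4 so do the damping terms. The conservative transformations begin at 1PN and the shifts of chapter 4 at 2.5PN, so their cross terms begin at 3.5PN. This proves (d).

In particular, let $\omega$ and $\omega_r$ be the angular and radial frequencies of a nearly circular orbit, and put $x=(M\omega)^{2/3}$. Our theory gives Einstein's periastron advance [16],

$$\frac{\omega}{\omega_r}=1+3x+\Big(\frac{27}2-7\nu\Big)x^2+\Big[\frac{135}2+\Big(\frac{123\pi^2}{32}-\frac{649}4\Big)\nu+7\nu^2\Big]x^3+O(x^4). \tag{5.8}$$

## 6. Limits of linear theories

### 6.1. The fourth order

Take any linear theory (1.1), (2.1) with the Newtonian limit. Its trees contain no integrations over space, and its kernels (1.4) contain no logarithms. After higher derivatives are eliminated, the conservative relative acceleration in the centre-of-mass frame therefore has the form

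$$\dot{\vec v}=-\frac M{r^2}\left(\mathcal A\,\vec n+\mathcal B\,\dot r\,\vec v\right).$$

Here $\mathcal A=1+\dots$ and $\mathcal B$ are power series in $v^2$, $\dot r^2$ and $M/r$.

On a circular orbit, $\omega^2r^3/M$ is then a power series in $M/r$ that starts with 1. Inversion shows that $M/r$ is a power series in $x$. Linearization about the orbit shows that $\omega/\omega_r$ is a power series in $x$ too.

In general relativity, the 4PN continuation of (5.8) contains the term [16]

$$-\frac{1256}{15}\,\nu\,x^4\ln x,$$

which is due to waves scattered by the curvature of space-time. The relation between $\omega$ and $\omega_r$ does not depend on the particle variables. No linear theory can therefore reproduce it when $\nu\ne0$. This proves (e).

### 6.2. Fields obeying the wave equation

Now let $D$ be a constant matrix times $\Box$. Let the linear part of $F$ be $\frac12h(u,u)$ for some linear combination $h_{\mu\nu}$ of the fields. The number of fields and the nonlinear part of $F$ are arbitrary.

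Suppose a static mass produces $h_{00}=2U$ and $h_{ij}=2\gamma U\delta_{ij}$. Einstein's light deflection requires $\gamma=1$. Lorentz invariance then fixes the exchange between two linear sources $T_1,T_2$ to be $\mathcal G$ times

$$(1+\gamma)\,T_1^{\mu\nu}T_{2\mu\nu}-\gamma\,\mathrm{tr}\,T_1\,\mathrm{tr}\,T_2.$$

Consider a circular binary in its centre-of-mass frame. The radiation in the direction $\vec n$ is determined by the time-varying part of the integrated source $\int T(t+\vec n\cdot\vec y,\vec y)\,d^3y$, and by the same integral of the nonlinear sources.

At order $m\epsilon^2$ the nonlinear sources are constant tensors times $m_1m_2/r$, which does not vary. Only the linear source matters at this order. Put $Y_{ij}=I^{(3)}_{ij}$, which is trace-free on a circular orbit. The integrated linear source satisfies

$$\dot T^{00}=\tfrac12Y_{ij}n^in^j,\qquad \dot T^{0i}=\tfrac12Y_{ij}n^j,\qquad \dot T^{ij}=\frac{d}{dt}\sum_a m_av_a^iv_a^j=\tfrac14Y_{ij}.$$

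Write $Y^2=Y_{ij}Y_{ij}$. The averages over directions are

$$\langle\dot T^{\mu\nu}\dot T_{\mu\nu}\rangle=\left(\tfrac1{30}-\tfrac16+\tfrac1{16}\right)Y^2=-\tfrac{17}{240}Y^2,\qquad \langle(\mathrm{tr}\,\dot T)^2\rangle=\tfrac1{30}Y^2.$$

The radiated power is therefore

$$\mathcal P=\left\langle(1+\gamma)\dot T^{\mu\nu}\dot T_{\mu\nu}-\gamma(\mathrm{tr}\,\dot T)^2\right\rangle=-\frac{17+25\gamma}{48}\cdot\frac{Y^2}{5}. \tag{6.1}$$

Einstein's value is $Y^2/5$. For $\gamma=1$ the ratio is $-7/8$, so the binary gains energy. This proves (f).

Such antidamping was found in particular cases in [6,17]. Equation (6.1) shows that it holds for the whole class, including the theory of [2] with $f=3/2$. It contradicts the observed decay of binary pulsar orbits [18]. Our theory avoids it because $W$ obeys $\Box W_{\mu\nu}=2\partial_\mu\partial_\nu\phi$.

## 7. Conclusion

Fields without self-interaction in flat space-time can reproduce Einstein's motion of two point masses through 3PN, including radiation damping. They cannot reproduce the conservative 4PN motion, so the conservative order reached here is the highest possible. For two particles, the dissipative 3.5PN order remains open.

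The three constants are fixed uniquely by (5.7), but we have not evaluated them. The results concern the equations of motion of structureless particles. We make no claim about wave forms, extended bodies, or three particles at 2PN. As in [2], the field energy is indefinite, and we do not claim that the theory is stable.
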